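\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\lan{\langle}
\def\ran{\rangle}
\def\Ad{{\mathrm {Ad}}}
\def\End{{\mathrm {End}}}
\def\Hom{{\mathrm {Hom}}}
\def\id{{\mathrm {id}}}
\def\rev{{\mathrm {rev}}}
\def\Tr{{\mathrm {Tr}}}
\def\Vir{{\mathrm {Vir}}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\la{\lambda}
\def\si{\sigma}
\def\th{\theta}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\cC{{\cal C}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\O{{\cal O}}
\def\X{{\cal X}}
\def\Y{{\cal Y}}
\def\cZ{{\cal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{{\bf A Short Proof of the Classification of\\
Maximal Two-dimensional\\
Local Conformal Nets with $c<1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
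We give a short proof of the theorem of Kawahigashi and Longo that
the Cappelli-Itzykson-Zuber modular invariants classify the maximal
two-dimensional local conformal nets with parity symmetry and $c<1$.
Every net embeds into the full center of a module category over the
Virasoro tensor category. A dimension estimate reduces this module
category to a single Dynkin diagram, and the diagram determines it
because it is a tree. The proof treats all diagrams at once. It uses
no $6j$-symbols, no 2-cohomology vanishing and no classification of
chiral nets. We also construct the parity symmetry of each net in
the list.
\end{abstract}

\section{Introduction}

In two spacetime dimensions, conformal symmetry is restrictive enough
that one can hope to list all models with central charge $c<1$. At the
level of partition functions the list is due to Cappelli, Itzykson and
Zuber \cite{CIZ}, and its entries are labeled by pairs of $A$-$D$-$E$
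diagrams with consecutive Coxeter numbers. In general a modular
invariant may belong to no model, or to several. Kawahigashi and Longo
\cite{KL2} proved that neither happens for $c<1$. Our purpose is to
give a short proof of their theorem.

We first describe the statement. A model is a local conformal net
$\B$ of von Neumann algebras on two-dimensional Minkowski space. If
both of its central charges equal $c<1$, then $\B$ is a finite-index
extension of $\Vir_c\otimes\Vir_c$, and its vacuum representation
restricts to
\begin{equation}\label{coupling}
\th=\bigoplus_{\la,\nu} Z_{\la\nu}\,\la\boxtimes\bar\nu ,
\end{equation}
where $\la,\nu$ run over the irreducible sectors of the Virasoro net
$\Vir_c$. The main theorem of \cite{KL2}, Theorem 6.1 there, says that
$\B\mapsto Z$ is a bijection from the isomorphism classes of maximal
nets with parity symmetry onto the list of \cite{CIZ}. It is Theorem
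\ref{main} below.

The hard point is that $Z$ determines $\B$. The original proof starts
from the classification of chiral nets in \cite{KL1} and shows, for
each of them, that a 2-cohomology group of its representation category
vanishes. This needs the non-vanishing of many $6j$-symbols, with a
long computation in type $D$. Maximality is then handled by listing
the tensor subcategories and their automorphisms. Edie-Michell
\cite{E} later computed the autoequivalences of the $A$-$D$-$E$ fusion
categories with planar algebras, which gives another way to approach
the cohomological step.

The shortest route we know in the literature combines two later
papers. Bischoff, Kawahigashi and Longo \cite{BKL}, building on
categorical results such as those in \cite{KR,DMNO}, put the maximal
nets in bijection with the Morita classes of chiral $Q$-systems.
Kawahigashi, Longo, Pennig and Rehren \cite{KLPR} classify these
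$Q$-systems. They reduce to $SU(2)$ by a Galois argument in cyclotomic
fields, and for $SU(2)$ they appeal to the 2-cohomology vanishing of
\cite{KL2}, for which one could substitute \cite{O,EO}.

We also go through module categories, but we use none of these
classification theorems. We prove directly the following two points.
\begin{itemize}
\item[$(a)$] The $Q$-system of any net $\B$ embeds into the full
center of some indecomposable module category over the Virasoro
tensor category.
\item[$(b)$] There is exactly one such module category for each pair
of diagrams.
\end{itemize}
Point $(a)$ holds because a commutative algebra acts naturally on its
own modules. It replaces both the bijection theorem of \cite{BKL} and
the analysis of maximality. For $(b)$, one inequality between
dimensions splits off the diagram with odd Coxeter number. What
remains is a pair of equations for numbers attached to the edges of a
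tree. Finally, the modular invariant of a full center is recognized
from its trace. The uniqueness in $(b)$ also produces a parity
symmetry for every net in the list. This is needed for surjectivity
and is not made explicit in \cite{KL2}.

Several of the ideas are borrowed. The full center is Rehren's
$Q$-system \cite{R}, as shown in \cite{BKL}, and its description by a
universal property is due to Davydov \cite{D}. Kong and Runkel
\cite{KR} obtain a boundary algebra from a modular invariant bulk
algebra by forgetting the half-braiding, and $(a)$ applies that idea
to an arbitrary local $Q$-system. Lemma \ref{tree} is a known result
going back to Ocneanu (see \cite{O}), and the proof we include is the
unitary form of the argument of Etingof and Ostrik \cite{EO}; compare
\cite{DY}. Starting from an object of smallest dimension is an idea of
\cite{KLPR}. What we add is the estimate in Lemma \ref{ends}, the
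argument for parity, and the way the steps are combined. We do not
reconsider the list of non-maximal nets in \cite[Theorem 6.2]{KL2}.

\section{Two-dimensional nets, $Q$-systems and modular invariants}
\label{prelim}

We fix the terminology and state, as (F1)--(F7), the results on which
the proof rests. Categories are $C^*$-categories with subobjects and
direct sums, and all functors and structure isomorphisms are unitary.
We write tensor products of objects by juxtaposition, and put
$\lan X,Y\ran=\dim\Hom(X,Y)$.

A \emph{net} is an irreducible local conformal net on two-dimensional
Minkowski space, as defined in \cite[Section 2]{KL2}. Double cones are
written $\O=I_+\times I_-$ in light ray coordinates. A net $\B$ is
\emph{maximal} if it has no proper irreducible local conformal
extension. A \emph{parity symmetry} is a unitary $P$ that fixes the
vacuum and satisfies
$$P^2=1,\qquad P\B(I_+\times I_-)P=\B(I_-\times I_+).$$
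The two Virasoro subnets are intrinsic to $\B$ \cite{CW}. Hence a
parity symmetry forces the two central charges to agree, and $c$ and
$Z$ are invariants of the isomorphism class. Leaving aside the trivial
net, we have for $c<1$
$$c=1-\frac6{hk},\qquad h\ge4\text{ even},\qquad k=h\pm1 .$$
We fix such a value and set $\A=\Vir_c\otimes\Vir_c$.

\subsection{Virasoro sectors and local extensions}

Let $\cC$ be the category of finite-index DHR endomorphisms of
$\Vir_c$ localized in $(-1,1)$, with its two braidings $\e^\pm$.

\medskip\noindent
{\bf (F1)} (\cite{X}, \cite[Sections 2.2 and 3]{KL1}.)
The net $\Vir_c$ is completely rational, and $\cC$ is modular, with
the fusion rules and the $S$- and $T$-matrices of the minimal model.
Explicitly, there are self-conjugate sectors $x_0=\id,\dots,x_{h-2}$
and $y_0=\id,\dots,y_{k-2}$ such that, with $x=x_1$ and $y=y_1$,
\begin{equation}\label{fusion}
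xx_i\cong x_{i-1}\oplus x_{i+1},\qquad
yy_l\cong y_{l-1}\oplus y_{l+1},
\end{equation}
where terms out of range are omitted. We have $d(x)=2\cos(\pi/h)$ and
$d(y)=2\cos(\pi/k)$. The products $x_iy_l$ with $l$ even list every
irreducible sector exactly once.

\medskip
Let $\X$ and $\Y$ be the full tensor subcategories formed by the sums
of the $x_i$, and of the $y_l$ with $l$ even, respectively. The
braiding makes the product a tensor functor $\X\boxtimes\Y\to\cC$. It
is bijective on simple objects, so $\cC\simeq\X\boxtimes\Y$.

The DHR category of $\A$ is $\cC\boxtimes\cC^\rev$. Since $\cC$ is
modular, we may identify it with the Drinfeld center $\cZ(\cC)$
\cite{M}. An object of $\cZ(\cC)$ is an object $X$ of $\cC$ with a
half-braiding $\si_X(\la):X\la\to\la X$. The identification sends
$\la\boxtimes\nu$ to $\la^+\nu^-$, where $\la^\pm$ is $\la$ with the
half-braiding $\e^\pm(\la,\cdot)$.

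We write a $Q$-system as an algebra $(\th,m,u)$, with product
$m:\th\th\to\th$ and isometric unit $u:\id\to\th$. Thus $m^*$ is a
bimodule map and $m^*u$ is a standard solution of the conjugate
equations. The $Q$-system is \emph{irreducible} if
$\lan\id,\th\ran=1$. In that case
\begin{equation}\label{trace}
m(g\otimes1)m^*=\Tr(g)\,1_\th,\qquad g\in\End(\th),
\end{equation}
where $\Tr$ is the categorical trace. Indeed, the left side is a right
module endomorphism of $\th$, hence a scalar, and compressing by $u$
computes it. A $Q$-system in $\cZ(\cC)$ is \emph{local} if
$m\si_\th(\th)=m$. An \emph{embedding} of $Q$-systems is an isometric
unital algebra homomorphism.

\medskip\noindent
{\bf (F2)} (\cite{LR}, \cite[Section 3]{KL1}, \cite{BKLR}.)
The nets with both central charges equal to $c$ are the irreducible
finite-index local extensions of $\A$, and these correspond to the
irreducible local $Q$-systems in $\cZ(\cC)$. The extension given by
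$\th$ consists of the elements $a\psi$, with $a$ in the quasi-local
algebra of $\A$, where
\begin{equation}\label{relations}
\psi a=\th(a)\psi,\qquad \psi^2=m^*\psi,\qquad
\psi^*=u^*m\psi,\qquad u^*\psi=1 .
\end{equation}
Its vacuum state is $a\psi\mapsto\omega(au)$, where $\omega$ is that
of $\A$. Its local algebras are $\A(\O)z\psi$, where $z$ is a unitary
transporting $\th$ to $\O$. An embedding $\f:\th'\to\th$ gives an
inclusion of nets $a\psi'\mapsto a\f^*\psi$.\footnote{This map
preserves adjoints because the transpose of $\f$ is $\f^*$. In fact
$u^*m(\f\otimes\f)={u'}^*m'$ shows that the transpose is a left
inverse of the isometry $\f$, and it has norm one.}

\medskip\noindent
{\bf (F3)} (\cite{KLM}, \cite{L}, \cite[Proposition 2.3]{KL1}, applied
on the time-zero line.)
An irreducible local extension $\B_2$ of a completely rational net
$\B_1$ has finite index and is completely rational, and the
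$\mu$-indices satisfy $\mu_{\B_1}=[\B_2:\B_1]^2\mu_{\B_2}$. Moreover
$\mu_\A=(\sum_\la d(\la)^2)^2=S_{00}^{-4}$, where $\la$ runs over the
irreducible sectors of $\Vir_c$.

\subsection{Module categories and modular invariants}

Module categories are non-zero and semisimple, with finitely many
simple objects. By the Perron-Frobenius theorem an indecomposable one
has a positive additive dimension function with
$d(\la v)=d(\la)d(v)$. For a self-conjugate $\la$, the \emph{graph of
$\la$} has the simple objects as vertices and the symmetric adjacency
matrix $\lan\la v,w\ran$. Each of its components has norm $d(\la)$,
since $d$ is a positive eigenvector.

\medskip\noindent
{\bf (F4)} (\cite[Section 1.4]{GHJ}; see \cite[Section 6]{O} for
loops.) A finite connected graph of norm $2\cos(\pi/n)$ is, for even
$n$, an $A$-$D$-$E$ diagram with Coxeter number $n$. For odd $n$ it is
the path $A_{n-1}$ or the quotient of this path by its reflection.

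\medskip
The right modules of a $Q$-system $\th$, that is, the summands of the
free modules $X\th$, form a module category. The converse is the
unitary form of Ostrik's theorem on internal Hom.

\medskip\noindent
{\bf (F5)} (\cite{O}, \cite[Appendix]{NY}.)
Let $v$ be a simple object of a module category over a unitary fusion
category. The module subcategory generated by $v$ is equivalent to the
category of right modules of an irreducible $Q$-system $\th$, with $v$
corresponding to $\th$.

\medskip
Let $\M$ be a module category over $\cC$. For $X\in\cZ(\cC)$, the
half-braiding makes $v\mapsto Xv$ a module endofunctor $\alpha_X$ of
$\M$. When $\M$ is realized by a subfactor through (F5), the functors
$\alpha_{\la^\pm}$ are the two $\alpha$-inductions of $\la$
\cite[Section 5]{O}. A \emph{modular invariant} is a matrix of
non-negative integers that commutes with $S$ and $T$ and has
$Z_{00}=1$.

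\medskip\noindent
{\bf (F6)} (\cite[Corollaries 5.8 and 6.13]{BEK}.)
If $\M$ is indecomposable, then
$Z_{\la\nu}=\lan\alpha_{\la^+},\alpha_{\nu^-}\ran$ is a modular
invariant, and its trace is the number of simple objects of $\M$.

\medskip\noindent
{\bf (F7)} (\cite{CIZ}.)
The modular invariants of $\cC$ are the matrices $Z^G$ labeled by the
pairs $\{G,A_{k-1}\}$, one for each $A$-$D$-$E$ diagram $G$ with
Coxeter number $h$. The diagonal entry of $Z^G$ at $x_iy_l$ is the
multiplicity of $i+1$ as an exponent of $G$.

\medskip
As $c$ varies, these matrices make up \cite[Table 1]{KL2}. The trace
of $Z^G$ is $|G|(k-1)/2$, where $|G|$ is the number of vertices. The
possible diagrams are $A_{h-1}$, $D_{h/2+1}$ for $h\ge6$, and
$E_6,E_7,E_8$ for $h=12,18,30$. For a given $h$ they have different
numbers of vertices, so \emph{a modular invariant of $\cC$ is
determined by its trace}.

\section{Local $Q$-systems and the full center of a module category}
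\label{center}

Let $\M$ be a module category over $\cC$. For $X\in\cZ(\cC)$, put
$H(X)=\Hom(\alpha_X,\id_\M)$. This is the space of natural families
$f_v:Xv\to v$ such that
\begin{equation}\label{flat}
f_{\la v}=(1_\la\otimes f_v)(\si_X(\la)\otimes1_v),\qquad
\la\in\cC,\ v\in\M .
\end{equation}
For $t\in\Hom(Y,X)$ we write $ft\in H(Y)$ for the family
$f_v(t\otimes1_v)$.

\begin{definition}{\rm
An \emph{action} on $\M$ of an irreducible $Q$-system $(\th,m,u)$ in
$\cZ(\cC)$ is an element $f\in H(\th)$ such that, for all $v\in\M$ and
$g\in\End_{\cZ(\cC)}(\th)$,
\begin{equation}\label{action}
f_v(m\otimes1)=f_v(1\otimes f_v),\quad f_v(u\otimes1)=1_v,\quad
f_v(g\otimes1)f_v^*=\Tr(g)1_v .
\end{equation}
}\end{definition}

\begin{lemma}\label{universal}
If $\M$ is indecomposable, there is an irreducible local $Q$-system
$\th_\M$ in $\cZ(\cC)$, called the \emph{full center} of $\M$, with an
action $e$ having the following properties.
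\begin{enumerate}
\item For every $X$, the map $t\mapsto et$ is a bijection from
$\Hom(X,\th_\M)$ onto $H(X)$.
\item Every action on $\M$ of an irreducible $Q$-system $\th'$ equals
$e\f$ for an embedding $\f:\th'\to\th_\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module endofunctors of $\M$ form a module category over
$\cZ(\cC)$, where $X$ acts by composition with $\alpha_X$. Its object
$\id_\M$ is simple because $\M$ is indecomposable. Let $\th=\th_\M$ be
the $Q$-system that (F5) attaches to this object, and let $e\in H(\th)$
correspond to the right module map $m:\th\th\to\th$. The identities
(\ref{action}) for $e$ are then associativity, the unit law and
(\ref{trace}). Property 1 is the fact that a right module map
$X\th\to\th$ is $m(t\otimes1)$ for a unique $t:X\to\th$.

Naturality of $e$ with respect to the morphism $e_v$, followed by
(\ref{flat}), gives
$$e_v(1\otimes e_v)=e_ve_{\th v}
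=e_v(1\otimes e_v)(\si_\th(\th)\otimes1_v).$$
This says $em=em\si_\th(\th)$, so $\th$ is local by Property 1.

Let $f$ be an action of $(\th',m',u')$, and write $f=e\f$ by
Property 1. The first two identities in (\ref{action}), for $f$ and
for $e$, give $e\f m'=em(\f\otimes\f)$ and $e\f u'=eu$. Thus $\f$ is a
unital homomorphism. The third gives $\Tr(g)=\Tr(\f g\f^*)$ for all
$g\in\End(\th')$, so $\f^*\f=1$.
\end{proof}

In particular, equivalent module categories have isomorphic full
centers. We now obtain point $(a)$ of the Introduction.

\begin{proposition}\label{embed}
Every irreducible local $Q$-system $\th$ in $\cZ(\cC)$ embeds into the
full center of an indecomposable module category over $\cC$.
\end{proposition}

\begin{proof}
Forget the half-braiding, so that $\th$ becomes a possibly reducible
$Q$-system in $\cC$, and consider its right modules in $\cC$. For such
a module $v$, with structure map $\rho_v:v\th\to v$, put
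$f_v=\rho_v\,\si_\th(v)$. This family is natural in $v$ and satisfies
(\ref{flat}). By locality $f_\th=m$. So for $v=\th$ the morphism $f_v$
is a right module map, and it satisfies (\ref{action}) by
associativity, the unit law and (\ref{trace}). Both properties pass to
the free modules $\la\th$ by (\ref{flat}), and to their summands by
naturality. Hence $f$ is an action. Restrict it to an indecomposable
summand of the module category and apply Lemma \ref{universal}.
\end{proof}

\section{Module categories and Dynkin diagrams}
\label{modules}

We first treat the subcategory $\X$, and then show that the factor
$\Y$ contributes nothing new.

\begin{lemma}\label{tree}
In an indecomposable module category over $\X$, the graph of $x$ is an
$A$-$D$-$E$ diagram with Coxeter number $h$. Every such diagram $G$
comes from a module category $\N_G$. An isomorphism between the graphs
of two indecomposable module categories is induced by an equivalence,
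which is unique up to isomorphism.
\end{lemma}

\begin{proof}
The first assertion follows from (F4), since $h$ is even and $x$
generates $\X$. As $x$ is irreducible and self-conjugate, there are
$R\in\Hom(\id,xx)$ and a sign $s$ with
\begin{equation}\label{TL}
R^*R=d(x),\qquad (R^*\otimes1)(1\otimes R)=s\,1 .
\end{equation}

We recall why this is a presentation of $\X$. Consider the
$C^*$-tensor subcategory generated by $R$, with subobjects and direct
sums. Frobenius reciprocity for $x$ holds in it. So if
$x_i\prec xx_{i-1}$ there, then also $x_{i-1}\prec xx_i$ there, and the
complement gives $x_{i+1}\prec xx_i$. By induction every power of $x$
splits into the $x_i$ within this subcategory, which is therefore all
of $\X$. Now take any solution of (\ref{TL}) in a non-zero
$C^*$-tensor category, and a linear combination $f$ of planar diagrams
in $R$ and $R^*$. By positivity, $f=0$ exactly when the closure of
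$f^*f$ vanishes, and this closure is a number computed from (\ref{TL})
alone. So all solutions obey the same linear relations. It follows
that tensor functors on $\X$ amount to solutions of (\ref{TL}), and
their isomorphisms amount to unitaries between the images of $x$ that
preserve $R$.

A module category with set of simple objects $V$ is a tensor functor
into the $V\times V$-graded Hilbert spaces, sending $x$ to
$(\Hom(v,xw))_{v,w}$. Suppose that its graph is $G$. Then this space
has an orthonormal basis $\xi_{vw}$ indexed by the oriented edges of
$G$, and $R$ is given by vectors $r_{vw}\,\xi_{vw}\otimes\xi_{wv}$ with
$r_{vw}\in\mathbb C$. The relations (\ref{TL}) become
\begin{equation}\label{edges}
\sum_{w\sim v}|r_{vw}|^2=d(x),\qquad \overline{r_{vw}}\,r_{wv}=s .
\end{equation}
Since $G$ is a tree, the second equation gives $|r_{vw}|^2=p_w/p_v$
for a positive function $p$ on the vertices. By the first equation,
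$p$ is the Perron-Frobenius eigenvector. Divide the vertices into even
and odd ones, and choose the phase of $\xi_{vw}$ for even $v$ so that
$r_{vw}>0$. Then
$$r_{vw}=\sqrt{p_w/p_v}\quad(v\text{ even}),\qquad
r_{vw}=s\sqrt{p_w/p_v}\quad(v\text{ odd}).$$
Conversely these numbers solve (\ref{edges}). This proves the existence
of $\N_G$ and of the required equivalences.

Two equivalences inducing the same map on vertices differ by phases
$z_{vw}$ on the vectors $\xi_{vw}$, and $z_{vw}z_{wv}=1$ because $R$ is
preserved. On a tree this means $z_{vw}=\zeta_v/\zeta_w$ for some
phases $\zeta_v$, and $\zeta$ is an isomorphism between the two
equivalences.
\end{proof}

Now let $\M$ be an indecomposable module category over $\cC$. Call a
simple object $v$ an \emph{end} if $yv$ is simple. Ends exist: since
$d(y)<2$, any simple object of smallest dimension is one.

\begin{lemma}\label{ends}
Suppose that $k\ge5$ and let $v$ be an end.
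\begin{enumerate}
\item For $0<l<k-2$, the object $y_lv$ is simple and is not an end.
\item Every simple summand of $xv$ is an end.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is odd, (F4) shows that the component of $v$ in the graph of
$y$ is the path with vertices $0,1,\dots,k-2$ or its quotient by the
reflection. The ends in this component are the images of $0$ and
$k-2$, so we may take $v$ to be the image of $0$. By (\ref{fusion}) and
induction, $y_lv$ is the image of $l$. This proves 1.

Since $y^2\cong\id\oplus y_2$, a simple object $w$ is an end if and
only if $\lan y_2w,w\ran=0$. For a simple $w\prec xv$ we have
$$\lan y_2w,w\ran\le\lan y_2xv,xv\ran
=\lan y_2v,v\oplus x_2v\ran=\lan y_2v,x_2v\ran .$$
So it suffices to show that the simple object $y_2v$ is not contained
in $x_2v$. Suppose it is, and put
$$a=d(x_2)=1+2\cos\frac{2\pi}h,\qquad
b=d(y_2)=1+2\cos\frac{2\pi}k .$$
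Then $a\ge b$, which forces $h=k+1$ and $a>b$. Hence $x_2v$ has a
further simple summand $v'$, with $d(v')\le(a-b)d(v)$. By Frobenius
reciprocity $v\prec x_2v'$, so $d(v)\le a\,d(v')$. Together these give
$$1\le a(a-b)\le\frac{4\pi a}{k(k+1)} .$$
But the right side is less than 1, because $a=2$ for $k=5$ and $a<3$
for $k\ge7$.
\end{proof}

Regard $\Y$ as a module category over itself. Then
$\M_G=\N_G\boxtimes\Y$ is an indecomposable module category over
$\cC\simeq\X\boxtimes\Y$, with $|G|(k-1)/2$ simple objects. The next
theorem gives point $(b)$. Its second part is needed only for the
parity symmetry.

\begin{theorem}\label{mod-class}
Every indecomposable module category $\M$ over $\cC$ is equivalent to
some $\M_G$. A bijection between the simple objects of two such
categories that preserves all multiplicities $\lan\la v,w\ran$ is
induced by an equivalence, which is unique up to isomorphism.
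\end{theorem}

\begin{proof}
If $k=3$, then $\cC=\X$ and this is Lemma \ref{tree}. Let $k\ge5$, and
let $\N\subset\M$ be the $\X$-module subcategory generated by an end.
It is some $\N_G$ by Lemma \ref{tree}. By Lemma \ref{ends}, any simple
objects $v,w$ of $\N$ are ends, and $\lan y_lv,w\ran=0$ for even $l>0$.
For even $l,l'$ we therefore have
$$\lan y_lv,y_{l'}w\ran=\lan y_{l'}y_lv,w\ran
=\delta_{ll'}\delta_{vw}.$$
Thus the module functor $\N\boxtimes\Y\to\M$,
$v\boxtimes\nu\mapsto\nu v$, is fully faithful. Since $\M$ is
indecomposable, it is an equivalence.

Given a bijection as in the statement, from $\M$ to $\M'$, construct
$\N$ and $\N'$ from corresponding ends. Lemma \ref{tree} gives an
equivalence $F_0:\N\to\N'$, and $F_0\boxtimes\id$ induces the
bijection. If $F$ is any equivalence inducing it, the module structure
$F(\nu v)\cong\nu F(v)$ identifies $F$ with $F|_\N\boxtimes\id$, and
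$F|_\N\cong F_0$ by Lemma \ref{tree}.
\end{proof}

\section{Maximality, parity symmetry, and classification}
\label{classification}

Let $\B_G$ be the net that (F2) attaches to the full center of $\M_G$.

\begin{theorem}\label{classif}
The matrix (\ref{coupling}) of $\B_G$ is $Z^G$. Every net $\B$ with
both central charges equal to $c$ is a finite-index subnet of some
$\B_G$, and the following are equivalent.
\begin{enumerate}
\item The net $\B$ is isomorphic to some $\B_G$.
\item We have $\mu_\B=1$.
\item The net $\B$ is maximal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{universal} and Frobenius reciprocity, the matrix of
$\B_G$ has entries
$\dim H(\la^+\bar\nu^-)=\lan\alpha_{\la^+},\alpha_{\nu^-}\ran$. By (F6)
it is a modular invariant with trace $|G|(k-1)/2$, so it is $Z^G$.
Since $d(\la)=S_{0\la}/S_{00}$, we get
$$[\B_G:\A]=\sum_{\la,\nu}Z^G_{\la\nu}d(\la)d(\nu)
=\frac{(SZ^GS^*)_{00}}{S_{00}^2}=S_{00}^{-2}.$$
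Now (F3) shows that 1 implies 2, and also that 2 implies 3.

By (F2), Proposition \ref{embed} and Theorem \ref{mod-class}, any $\B$
satisfies $\A\subset\B\subset\B_G$ for some $G$. The second inclusion
is irreducible and has finite index, because this is true of
$\A\subset\B_G$. In particular 3 implies 1.
\end{proof}

It remains to check that the nets $\B_G$ have a parity symmetry. We
obtain it from a real structure on $\M_G$, which plays a role similar
to that of the reversions in \cite{FRS}.

\begin{proposition}\label{parity}
Each $\B_G$ has a parity symmetry.
\end{proposition}

\begin{proof}
Let $J$ be the modular conjugation of $\Vir_c$ for the positive
half-line. It reflects the line \cite{BGL}. So $\Ad J$ induces an
antilinear tensor involution $j$ of $\cC$ that exchanges $\e^+$ and
$\e^-$, and $j(\la)\cong\bar\la\cong\la$ by \cite{GL} and (F1).
Applying $j$ to half-braidings as well, we get an involution of
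$\cZ(\cC)$.

Write $\M=\M_G$ and $\th=\th_\M$. The complex conjugate category of
$\M$, with $\la$ acting as $j(\la)$, has the same multiplicities as
$\M$. Theorem \ref{mod-class} thus gives an antilinear equivalence
$\kappa:\M\to\M$ fixing the simple objects, with coherent unitaries
$\kappa(\la v)\cong j(\la)\kappa(v)$. By the uniqueness in that
theorem, $\kappa^2\cong\id_\M$ as module functors. For $f\in H(X)$
define $f^\kappa\in H(j(X))$ by $f^\kappa_{\kappa(v)}=\kappa(f_v)$.
Then $(ft)^\kappa=f^\kappa j(t)$, and $(f^\kappa)^\kappa=f$ because
$\kappa^2\cong\id_\M$. As $e^\kappa$ is an action of $j(\th)$, Lemma
\ref{universal} gives an embedding $\f:j(\th)\to\th$ with
$e^\kappa=e\f$. We have
$$e\f j(\f)=e^\kappa j(\f)=(e\f)^\kappa=e,$$
so $\f j(\f)=1$. In particular $\f$ is unitary.

Let $\tau$ be $\Ad(J\otimes J)$ followed by the flip. This antilinear
involution of $\A$ implements the time reflection
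$I_+\times I_-\mapsto(-I_-)\times(-I_+)$. It sends $\la\boxtimes\nu$ to
$j(\nu)\boxtimes j(\la)$, which is $j(\nu)^+j(\la)^-$ in $\cZ(\cC)$,
whereas $j(\la^+\nu^-)=j(\la)^-j(\nu)^+$. The braiding
$\e^-(j(\la),j(\nu))$ is therefore an isomorphism of tensor functors
from $j$ to $\tau$. It respects the relations $j^2=\tau^2=\id$, since
applying it twice gives $\e^-(\nu,\la)\e^+(\la,\nu)=1$. So we may
regard $\f$ as a unitary isomorphism of $Q$-systems $\tau(\th)\to\th$
with $\f\tau(\f)=1$.

The element $\f^*\psi$ satisfies the images under $\tau$ of the
relations (\ref{relations}). Hence $\tau(a\psi)=\tau(a)\f^*\psi$
extends $\tau$ to an antilinear automorphism of $\B_G$, and
$\tau^2(\psi)=(\f\tau(\f))^*\psi=\psi$. The extension conjugates the
vacuum state, because $\f^*u=\tau(u)$. It still implements the time
reflection: if $z$ transports $\th$ to $\O$, then $\tau(z)\f^*$
transports $\th$ to the reflected double cone. Thus $\tau=\Ad K$ for an
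antiunitary involution $K$ that fixes the vacuum and reflects time.

The wedge $(0,\infty)\times(-\infty,0)$ is invariant under the time
reflection, so $K$ commutes with the modular conjugation $\Theta$ of
its algebra. Since $\Theta\B_G(\O)\Theta=\B_G(-\O)$ \cite{BGL}, the
unitary $P=\Theta K$ is a parity symmetry.
\end{proof}

We arrive at the main theorem of \cite{KL2}.

\begin{theorem}[Kawahigashi-Longo]\label{main}
The map $\B\mapsto Z$ defined by (\ref{coupling}) is a bijection from
the isomorphism classes of maximal two-dimensional local conformal nets
with parity symmetry and $c<1$ onto the modular invariants of Cappelli,
Itzykson and Zuber, that is, onto the pairs of $A$-$D$-$E$ diagrams
with consecutive Coxeter numbers.
\end{theorem}

\begin{proof}
Fix $c$. By Theorem \ref{classif} and Proposition \ref{parity}, the
nets in question are exactly the $\B_G$, up to isomorphism. The net
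$\B_G$ is sent to $Z^G$. These matrices are distinct and exhaust the
modular invariants by (F7).
\end{proof}

\end{document}
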